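\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Explicit Asymptotically Good Ideal Lattices\\ from a Spectral Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ideal lattices in cyclotomic rings are the Euclidean counterparts of cyclic codes. Dense ones are known to exist, but the minimum distance guaranteed by explicit constructions in dimension $n$ falls short of Minkowski's bound by a factor of order $\sqrt{\log n}$. We remove this factor in the ring $\Z[x]/\langle x^n+1\rangle$, where $n$ is a power of two. Using a Euclidean form of the improved spectral bound for quasi-cyclic codes, we construct, in deterministic polynomial time, ideals whose minimum distance is within a factor $\sqrt{\ee}+\eps$ of the Minkowski--Hlawka bound. They can be decoded in polynomial time up to half of this designed distance. A second choice of parameters gives explicit ideals that approach the Poltyrev limit of the Gaussian channel, with polynomial-time decoding and exponentially small error probability.
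\end{abstract}

\section{Introduction}\label{sec:intro}

Ideal lattices combine a geometric structure with a multiplicative one, and both are useful. They describe many classical sphere packings \cite{SPLAG}, and they underlie efficient lattice cryptography \cite{Mic07,LPR13}, where the standard ring is $\Z[x]/\langle x^n+1\rangle$ with $n$ a power of two. A recent survey is \cite{FHN26}. The quality of an $n$-dimensional lattice is measured by its Hermite invariant $\gamma$, the squared minimum distance after scaling to covolume one. Minkowski's theorem gives $\gamma\le n$, and the Minkowski--Hlawka theorem provides lattices with $\gamma\ge(1-o(1))\,n/(2\pi\ee)$. A family is \emph{asymptotically good} if $\gamma=\Omega(n)$.

Averaging arguments show that cyclotomic symmetry is compatible with high density. Venkatesh in \cite{Ven13} treated modules of rank two, Moustrou in \cite{Mou17} reduced the search to a finite but exponentially large family, and Gargava and Viazovska in \cite{GV24} treated ideal lattices. None of these arguments identifies a good lattice in polynomial time. On the explicit side, Craig's lattices \cite{Craig78} are ideals with $\gamma=\Omega(n/\log n)$. They play the role of BCH codes and are still under study \cite{DNR26}. As far as we know, their order of growth has not been exceeded by any explicit family of cyclotomic ideals. If the ring structure is given up, good lattices can be built from codes, as Litsyn and Tsfasman showed in \cite{LT87}.

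Decoding is a separate difficulty, since the closest vector problem is NP-complete for ideals of $\Z[x]/\langle x^n+1\rangle$ in general \cite{LFP26}. Ducas and Pierrot in \cite{DP19} gave efficiently decodable lattices with $\gamma=\Omega(n/\log^2n)$. Mook and Peikert in \cite{MP22} reached $\Omega(n/\log n)$ with the lattices of Barnes and Sloane \cite{BS83}, and Kirshanova and Malygina in \cite{KM24} reached $n/(\log n)^{\eps}$. The limit for Gaussian noise, found by Poltyrev in \cite{Pol94}, is attained with efficient decoding by polar lattices \cite{LYLW19}. These families are not constructed as ideals. Lattices from number fields of small discriminant come within a constant gap of capacity \cite{LV17}.

This leaves open whether asymptotically good cyclotomic ideals can be constructed explicitly, and whether they can be decoded. Our approach comes from quasi-cyclic codes. The spectral bounds of \cite{ST12,ELLOT21} use one set of eigenvalues together with its eigencode. Luo, Ezerman, Ling, and \"Ozkaya in \cite{LELO23} use several sets in succession. A codeword that passes the first sets undetected has all of its rows in the intersection of their eigencodes, so the later sets can be smaller. We carry this idea over to the Euclidean metric.

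\smallskip
\noindent
\textbf{Our Contributions}

Let $\eps>0$ be fixed, let $n$ be a sufficiently large power of two, and let $R=\Z[x]/\langle x^n+1\rangle$. All algorithms below are deterministic.
\begin{enumerate}
\item Theorem \ref{thm:bound} is a spectral bound for ideals of $R$, in which the eigencodes become ideals of a small subring. Based on it, Theorem \ref{thm:design} constructs in polynomial time an ideal $I$ with
\[
\gamma(I)\ \ge\ (1-\eps)\,\frac{n}{2\pi\ee^2}.
\]
For small $\eps$, its packing density is at least $2^{-1.73n}$. This answers the construction problem for power-of-two conductors.

\item Theorem \ref{thm:bdd} decodes $I$ in polynomial time up to half of its designed minimum distance. The decoding radius is therefore within a constant factor of Minkowski's bound.

\item Theorem \ref{thm:awgn} gives an explicit, asymptotically good ideal that tolerates Gaussian noise of variance up to $1-\eps$ times the Poltyrev limit. Its decoder runs in polynomial time and fails with probability $\ee^{-\Omega(n)}$.
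\end{enumerate}

Several ingredients are classical. Finding a short inner code by exhaustive search is due to Forney \cite{For66}, and the multilevel allocation of redundancy is that of Blokh and Zyablov \cite{BZ74}. Berlekamp and Justesen in \cite{BJ74} and Jensen in \cite{Jen92} showed that concatenation can preserve cyclicity. The averaging over primes is in the spirit of \cite{Loe97}, and the decoder uses the Euclidean generalized minimum distance method of Forney and Vardy \cite{FV96}. What has to be supplied here is a chain of dense inner lattices for which the multilevel lattice is an ideal of $R$. This is done in Lemma \ref{lem:flag}.

\smallskip
\noindent
\textbf{Organization}

Section \ref{S2} fixes the notation and collects the results that we quote. The spectral bound for ideals is proved in Section \ref{S3}, and Section \ref{S4} compares it with earlier bounds. Section \ref{S5} contains the construction. Section \ref{S6} treats decoding and the Gaussian channel. Section \ref{S7} lists what remains open.

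\section{Preliminaries}\label{S2}

\subsection{Lattices and Ideals}

For a lattice $\Lambda$ of full rank in $\RR^n$, let $\det\Lambda$ be its covolume and let
\[
\mu(\Lambda)=\min_{0\ne v\in\Lambda}\|v\|^2,\qquad \gamma(\Lambda)=\frac{\mu(\Lambda)}{(\det\Lambda)^{2/n}}.
\]
Its \emph{open Voronoi cell} $V(\Lambda)$ consists of the points strictly closer to $0$ than to any other point of $\Lambda$. The cell is convex and contains the open ball of radius $\sqrt{\mu(\Lambda)}/2$ about $0$. We write $B(z,r)$ for the closed ball with center $z$ and radius $r$.

Throughout, $n$ is a power of two, and $R=\Z[x]/\langle x^n+1\rangle$ is identified with $\Z^n$ through coefficient vectors. A nonzero ideal $I$ is then a lattice with $\det I=|R/I|$. The canonical embedding only rescales this lattice, so it gives the same value of $\gamma$.

We factor $n=N\ell$ and put $y=x^N$. The subring $S=\Z[y]\cong\Z[y]/\langle y^\ell+1\rangle$ is identified with $\Z^\ell$. Each $v\in R$ is uniquely of the form
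\begin{equation}\label{eq:rows}
v=\sum_{i=0}^{N-1}v_i(y)\,x^i,\qquad v_i\in S,\qquad\mbox{and}\qquad \|v\|^2=\sum_{i=0}^{N-1}\|v_i\|^2 .
\end{equation}
We call $v_0,\ldots,v_{N-1}$ the \emph{rows} of $v$, and use the same term for real vectors.

\subsection{The Improved Spectral Bound}

The codewords of a quasi-cyclic code of index $\ell$ are arrays with rows of length $\ell$. An eigenvalue $\beta$ with eigenvector $\mathbf u$ gives a parity check $(1,\beta,\beta^2,\ldots)\otimes\mathbf u$. The \emph{eigencode} of a set of eigenvalues consists of the rows that are orthogonal to all common eigenvectors of the set.

\begin{thm}\label{thm:LELO}{\rm \cite[Theorem 3]{LELO23}}
Let $L_1,\ldots,L_s$ be sets of eigenvalues of a quasi-cyclic code $\mathcal C$, with eigencodes $C_1,\ldots,C_s$ and defining set bounds $d_1\ge\cdots\ge d_s$. Then
\[
d(\mathcal C)\ge\min\{d_1,\ d_2\,d(C_1),\ \ldots,\ d_s\,d(C_1\cap\cdots\cap C_{s-1}),\ d(C_1\cap\cdots\cap C_s)\}.
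\]
\end{thm}

Theorem \ref{thm:LELO} is the model for Theorem \ref{thm:bound}, which we prove directly.

\subsection{Auxiliary Results}

\begin{lem}\label{lem:count}
The following statements hold.
\begin{enumerate}
\item Any ball $B(z,r)\subset\RR^\ell$ contains at most $(2\pi\ee/\ell)^{\ell/2}(r+\sqrt\ell/2)^\ell$ points of $\Z^\ell$.
\item A nonzero $a\in S$ lies in at most $\ell\log_2\|a\|$ prime ideals of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
The unit cubes centered at the points in question are disjoint and lie in $B(z,r+\sqrt\ell/2)$. The unit ball has volume at most $(2\pi\ee/\ell)^{\ell/2}$, which gives the first statement. By Parseval's identity, the mean of $|a(\zeta)|^2$ over the complex roots $\zeta$ of $y^\ell+1$ is $\|a\|^2$. The inequality of the means yields $|S/aS|=\prod_\zeta|a(\zeta)|\le\|a\|^\ell$. Each prime ideal containing $a$ contributes a factor of at least $2$ to $|S/aS|$.
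\end{proof}

Let $\psi(X;m,1)$ be the sum of the von Mangoldt function over the integers up to $X$ that are $1$ modulo $m$. The quantitative form of Linnik's theorem \cite[Chapter 18]{IK04} provides absolute constants $c>0$ and $L$ such that
\[
\psi(X;m,1)\ge \frac{cX}{\varphi(m)\sqrt m}
\]
for all large $m$ and all $X\ge m^L$. We take $L$ to be an integer with $L\ge4$.

\begin{lem}\label{lem:primes}
If $n$ is large and $(2n)^L\le X\le\exp(n^{1/4})$, then there are at least $X/n^2$ primes $q\le X$ with $q\equiv1\pmod{2n}$.
\end{lem}
\begin{proof}
We have $\psi(X;2n,1)=\Omega(X/n^{3/2})$. Proper prime powers contribute $O(\sqrt X)=O(X/n^2)$, and each prime contributes at most $\ln X\le n^{1/4}$.
\end{proof}

\begin{thm}\label{thm:MV}{\rm \cite{MV13}}
The shortest and closest vector problems for a lattice in $\Q^\ell$ can be solved deterministically in time $2^{O(\ell)}$ times a polynomial in the input length.
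\end{thm}

We apply Theorem \ref{thm:MV} only with $\ell=O(\log n)$, where the running time is polynomial in $n$.

\section{A Spectral Bound for Ideal Lattices}\label{S3}

We first identify the objects that take the place of eigenvalues and eigencodes. They come from prime ideals of $S$ whose residue fields contain all roots of $x^n+1$.

\begin{defn}
An \emph{admissible prime} is an ideal $\fp=\{a\in S: a(\eta)=0\mbox{ in }\F_q\}$, where $q\equiv1\pmod{2n}$ is a prime and $\eta\in\F_q$ satisfies $\eta^\ell=-1$.
\end{defn}

Each such $q$ has $\ell$ admissible primes above it. Given $\fp$, the element $\eta$ has order $2\ell$, so there is a $\xi\in\F_q$ with $\xi^N=\eta$. We fix the least one. Since $\xi^n=-1$, the order of $\xi$ is $2n$, and $\omega=\xi^{2\ell}$ has order $N$. The $N$ elements $\xi\omega^t$ are distinct roots of $x^n+1$, and we call them the \emph{eigenvalues} of $\fp$. All of them have $N$-th power $\eta$. Hence, by \eqref{eq:rows},
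\begin{equation}\label{eq:check}
v(\xi\omega^t)=\sum_{i=0}^{N-1}v_i(\eta)\,\xi^i\omega^{ti}.
\end{equation}
Thus, these eigenvalues share the eigenvector $(1,\eta,\ldots,\eta^{\ell-1})$, and $\fp$ is the set of rows orthogonal to it modulo $q$. In this sense $\fp$ is their eigencode.

For $0\le k\le N$, we define the ideal
\[
A(\fp,k)=\{v\in R: v(\xi\omega^t)=0\mbox{ for }0\le t<k\}.
\]
By \eqref{eq:check}, $v\in A(\fp,k)$ if and only if $(v_0(\eta),\ldots,v_{N-1}(\eta))$ lies in the generalized Reed--Solomon code $G(\fp,k)$ with parity-check matrix $(\xi^i\omega^{ti})_{t<k,\,i<N}$. This code has minimum distance $k+1$ if $k<N$. If $k=N$, it is the zero code, and its minimum distance is taken to be $\infty$.

\begin{thm}\label{thm:bound}
Let $\fp_1,\ldots,\fp_h$ be distinct admissible primes above $q_1,\ldots,q_h$, and let $0\le k_j\le N$. Let $d_j$ be the minimum distance of $G(\fp_j,k_j)$. Put $\fa_0=S$ and $\fa_j=\fp_1\cap\cdots\cap\fp_j$. Then the ideal $I=\bigcap_{j=1}^hA(\fp_j,k_j)$ has $\det I=\prod_{j=1}^hq_j^{k_j}$ and
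\begin{equation}\label{eq:bound}
\mu(I)\ge\min\{d_1\,\mu(\fa_0),\ d_2\,\mu(\fa_1),\ \ldots,\ d_h\,\mu(\fa_{h-1}),\ \mu(\fa_h)\}.
\end{equation}
\end{thm}
\begin{proof}
The ideal $I$ is an intersection of distinct maximal ideals, $k_j$ of which have index $q_j$ and lie above $\fp_j$. The Chinese Remainder Theorem gives the determinant. Let $v\in I$ be nonzero. We distinguish two cases.

\textbf{Case 1:} Some row of $v$ is outside $\fa_h$. Let $j$ be the least index such that some row is outside $\fp_j$. The residues of the rows modulo $\fp_j$ form a nonzero codeword of $G(\fp_j,k_j)$, so at least $d_j$ rows are nonzero. By the choice of $j$, every row lies in $\fa_{j-1}$. Hence, $\|v\|^2\ge d_j\,\mu(\fa_{j-1})$.

\textbf{Case 2:} All rows lie in $\fa_h$. One of them is nonzero, so $\|v\|^2\ge\mu(\fa_h)$.
\end{proof}

\begin{example}
Let $n=8$, $\ell=2$, and $N=4$, so that $S$ is the ring of Gaussian integers. We take $\fp_1=\langle17,y-4\rangle$ with $k_1=4$ and $\fp_2=\langle17,y+4\rangle$ with $k_2=3$. The eigenvalues used for $\fp_2$ are $3$, $5$, and $14$. Here $d_1=\infty$, $d_2=4$, $\mu(\fa_1)=17$, and $\fa_2=17S$. Theorem \ref{thm:bound} gives $\mu(I)\ge\min\{4\cdot17,\,289\}=68$. Taken alone, the two levels give $17$ and $4$. \hfill$\blacksquare$
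\end{example}

\section{Comparison Results}\label{S4}

The case $h=1$ of Theorem \ref{thm:bound} corresponds to the earlier spectral bounds of \cite{ST12,ELLOT21}. It recovers the order of growth of Craig's lattices. It cannot do better while $\ell$ is small enough for Theorem \ref{thm:MV} to be efficient.

\begin{prop}\label{prop:one}
If $h=1$, then the lower bound on $\gamma(I)$ given by Theorem \ref{thm:bound} is at most
\[
\max\left\{\ell,\ 1+\frac{n}{2\ee\ln(2n)}\right\}.
\]
The order $n/\log n$ is attained with $\ell=1$.
\end{prop}
\begin{proof}
If $k_1=N$, then the bound is $\mu(\fp_1)/q_1^{2/\ell}=\gamma(\fp_1)\le\ell$. If $k_1<N$, then it is at most $(k_1+1)(2n)^{-2k_1/n}$, since $q_1>2n$. We now use $(k+1)\ee^{-ak}\le1+1/(\ee a)$ with $a=2\ln(2n)/n$. For the last claim, take $\ell=1$, $k_1=\lfloor n/\ln n\rfloor$, and $q_1\le(2n)^L$. Then $\mu(I)\ge k_1+1$ and $(\det I)^{2/n}=O(1)$.
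\end{proof}

The next section uses $h=O(\log n)$ levels. Table \ref{table:compare} places the outcome among the known families. We claim no density record for lattices without ring structure.

\begin{table}[ht!]
\caption{Guaranteed Hermite invariants in dimension $n$.}
\label{table:compare}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{lccc}
\toprule
Family & $\gamma$ & Cyclotomic ideal & Explicit\\
\midrule
Random ideal lattices \cite{GV24} & $(1-o(1))\,n/(2\pi\ee)$ & yes & no\\
Craig \cite{Craig78} & $\Omega(n/\log n)$ & yes & yes\\
Barnes--Sloane \cite{BS83,MP22} & $\Omega(n/\log n)$ & no & yes\\
Kirshanova--Malygina \cite{KM24} & $n/(\log n)^{\eps}$ & no & yes\\
Litsyn--Tsfasman \cite{LT87} & $\Omega(n)$ & no & yes\\
Theorem \ref{thm:design} & $(1-\eps)\,n/(2\pi\ee^2)$ & yes & yes\\
\bottomrule
\end{tabular}
\end{table}

\section{Ideal Lattices with Designed Minimum Distances}\label{S5}

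To apply Theorem \ref{thm:bound}, we need admissible primes whose successive intersections are dense. Only about one prime in $n$ is $1$ modulo $2n$. We make this scarcity harmless by taking $\ell$ to be a large multiple of $\log n$, which still permits exhaustive search.

We fix rational numbers $\eps\in(0,1/10]$ and $\kappa\in[2\pi\ee,\,(1+\eps)2\pi\ee]$, and note that $\sqrt\kappa<5$. Let $b$ be the least integer with $(1+\eps)^b\ge5/\eps$, so that
\begin{equation}\label{eq:round}
\frac{\sqrt\ell}{2}\le\frac\eps2\,(1+\eps)^j\sqrt{\frac\ell\kappa}\qquad\mbox{for all }j\ge b.
\end{equation}
Let $\ell$ be the least power of two such that
\begin{equation}\label{eq:ell}
\ell\ge256\,(L+b)\,\eps^{-2}\log_2n .
\end{equation}
From now on, $n$ is large in terms of $\eps$, and implied constants may depend on $\eps$. In particular, $\ell=O(\log n)$ and $\ell\log_2n\le n$. The designed minima of the intersections are
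\[
m_j=(1-\eps)^2(1+\eps)^{2j}\,\frac{\ell}{\kappa}\quad\mbox{for }b\le j\le2b,\qquad m_j=4m_{j-1}\quad\mbox{for }j>2b.
\]
Let $h$ be the least index with $h\ge2b$ and $m_h\ge Nm_b$. Then $h=O(\log n)$ and $2\sqrt{m_j}\le n$ for $b\le j\le h$. Finally, we put
\[
\sigma=(1-2\eps)(1+\eps)^b/\sqrt\kappa,\qquad\mbox{so that}\qquad \sigma^2\ell\le m_b .
\]

\begin{lem}\label{lem:flag}
In time polynomial in $n$, one can find distinct admissible primes $\fp_1,\ldots,\fp_h$ that satisfy the following three conditions.
\begin{enumerate}
\item $q_j\le(1+\eps)^\ell$ for $j\le2b$, and $q_j\le6^\ell$ for $j>2b$.
\item $\mu(\fa_j)\ge m_j$ for $b\le j\le h$.
\item If $g\in\RR^\ell$ has independent $\mathcal N(0,\sigma^2)$ entries, then $\Pr[g\notin V(\fa_b)]\le\ee^{-\eps^2\ell/8}$.
\end{enumerate}
\end{lem}
\begin{proof}
We choose the first $2b$ primes together and the remaining ones one at a time.

\textbf{Step 1: Existence of the first $2b$ primes.} Let $X=(1+\eps)^\ell$, and let $P$ be the set of admissible primes above rational primes $q\le X$. By \eqref{eq:ell}, Lemma \ref{lem:primes} applies and gives $|P|\ge X/n^2$. We draw $\fp_1,\ldots,\fp_{2b}$ from $P$ uniformly at random without replacement. By Lemma \ref{lem:count}, a nonzero $a\in S$ with $\|a\|\le n$ lies in at most $n$ members of $P$. Hence,
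\[
\Pr[a\in\fa_j]\le(n/|P|)^j\le(n^3/X)^j\qquad\mbox{for }j\le2b.
\]
Let $b\le j\le2b$ and $\|z\|\le\sqrt{m_j}$. The points of $B(z,\sqrt{m_j})$ have norm at most $n$. By Lemma \ref{lem:count} and \eqref{eq:round}, at most $(1-\eps/2)^\ell X^j$ of them are integral. Using \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:first}
\Pr\left[B(z,\sqrt{m_j})\mbox{ contains a nonzero point of }\fa_j\right]\le\ee^{-\eps\ell/2}\,n^{6b}\le\ee^{-\eps\ell/4}.
\end{equation}
The case $z=0$ shows that Condition 2) holds for all $j\le2b$, except with probability at most $(b+1)\ee^{-\eps\ell/4}$.

We call $z\in\Z^\ell$ \emph{bad} if $\|z\|\le\sqrt{m_b}$ and $B(z,\sqrt{m_b})$ contains a nonzero point of $\fa_b$. For fixed primes, let $\beta$ be the probability over $g$ that the nearest integer vector $\lfloor g\rceil$ is bad. By \eqref{eq:first}, the mean of $\beta$ over the primes is at most $\ee^{-\eps\ell/4}$. By Markov's inequality, $\beta>\frac12\ee^{-\eps\ell/8}$ with probability at most $2\ee^{-\eps\ell/8}$. The two exceptional probabilities add up to less than $1$. Thus, some choice satisfies Condition 2) for $j\le2b$ and has $\beta\le\frac12\ee^{-\eps\ell/8}$.

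\textbf{Step 2: Finding them.} There are at most $(\ell X)^{2b}=n^{O(1)}$ choices, and we try them all. The minima $\mu(\fa_j)$ are computed by Theorem \ref{thm:MV}. The bad points are found by listing the $2^{O(\ell)}$ integer points of $B(0,2\sqrt{m_b})$. The number $\beta$ is a sum, over the bad points, of products of $\ell$ one-dimensional Gaussian integrals. It can therefore be computed to within $\ee^{-\ell}$ in polynomial time. By Step 1, we find a choice for which Condition 2) holds for $j\le2b$ and $\beta\le\ee^{-\eps\ell/8}$.

\textbf{Step 3: Condition 3).} Let $\rho=\sqrt{m_b}-\sqrt\ell/2$. If $g\notin V(\fa_b)$, then $\|g-a\|\le\|g\|$ for some nonzero $a\in\fa_b$. If also $\|g\|\le\rho$, then $\lfloor g\rceil$ is bad, because $\|g-\lfloor g\rceil\|\le\sqrt\ell/2$. By \eqref{eq:round},
\[
\frac{\rho^2}{\sigma^2\ell}\ge\left(\frac{1-3\eps/2}{1-2\eps}\right)^2\ge1+\eps .
\]
The Chernoff bound for the chi-squared distribution gives $\Pr[\|g\|>\rho]\le((1+\eps)\ee^{-\eps})^{\ell/2}\le\ee^{-\eps^2\ell/6}$. Hence,
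\[
\Pr[g\notin V(\fa_b)]\le\ee^{-\eps^2\ell/6}+\ee^{-\eps\ell/8}\le\ee^{-\eps^2\ell/8}.
\]

\textbf{Step 4: The remaining primes.} Let $2b<j\le h$, and suppose that $\mu(\fa_{j-1})\ge m_{j-1}$. The open balls of radius $\sqrt{m_{j-1}}/2$ about the points of $\fa_{j-1}$ are disjoint. Comparing volumes, we see that at most $5^\ell$ points of $\fa_{j-1}$ have norm less than $2\sqrt{m_{j-1}}=\sqrt{m_j}$. Each nonzero one lies in at most $n$ admissible primes. By Lemma \ref{lem:primes}, there are at least $6^\ell/n^2$ admissible primes with $q\le6^\ell$, and $6^\ell/n^2>5^\ell n+h$ by \eqref{eq:ell}. One of them is different from $\fp_1,\ldots,\fp_{j-1}$ and contains none of these nonzero points. Taking it as $\fp_j$ gives $\mu(\fa_j)\ge m_j$. We find such a prime by testing each of the $n^{O(1)}$ candidates with Theorem \ref{thm:MV}.
\end{proof}

We now choose the numbers of eigenvalues so that the terms of \eqref{eq:bound} are balanced, as in the design of \cite[Theorem 4]{LELO23}. Given a rational $\theta\in(0,1]$, we put $\tau=\theta Nm_b$ and
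\begin{equation}\label{eq:k}
k_j=N\quad\mbox{for }j\le b,\qquad k_j=\left\lceil\frac{\tau}{m_{j-1}}\right\rceil-1\quad\mbox{for }b<j\le h.
\end{equation}
With the primes of Lemma \ref{lem:flag}, we define $I_\theta=\bigcap_{j=1}^hA(\fp_j,k_j)$.

\begin{thm}\label{thm:design}
A basis of the ideal $I_\theta$ can be computed in time polynomial in $n$. We have $\mu(I_\theta)\ge\tau$ and
\begin{equation}\label{eq:det}
(\det I_\theta)^{1/n}\le(1+\eps)^b\,\ee^{\theta(1/2+2\eps)}.
\end{equation}
Consequently,
\[
\gamma(I_\theta)\ge\frac{\tau}{(\det I_\theta)^{2/n}}\ge(1-3\eps)\,\theta\,\ee^{-\theta(1+4\eps)}\frac{n}{2\pi\ee},
\qquad\mbox{and}\qquad
\gamma(I_1)\ge(1-7\eps)\frac{n}{2\pi\ee^2}.
\]
\end{thm}
\begin{proof}
The ideal is the kernel of an explicit homomorphism from $\Z^n$ to $\prod_j\F_{q_j}^{k_j}$, so a Hermite normal form computation gives a basis.

For $j\le b$, we have $d_j=\infty$. For $b<j\le h$, we have $k_j<N$, since $\tau/m_{j-1}\le N$. By \eqref{eq:k} and the choice of $h$,
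\begin{equation}\label{eq:balance}
d_j\,m_{j-1}\ge\tau\quad\mbox{for }b<j\le h,\qquad m_h\ge\tau .
\end{equation}
Theorem \ref{thm:bound} and Lemma \ref{lem:flag} yield $\mu(I_\theta)\ge\tau$.

We split $\ln\det I_\theta=\sum_jk_j\ln q_j$ into three ranges. The indices $j\le b$ contribute at most $nb\ln(1+\eps)$. For $j>b$, we use $k_j<\theta Nm_b/m_{j-1}$. The indices $b<j\le2b$ have $\ln q_j\le\eps\ell$ and contribute at most
\[
\theta n\,\eps\sum_{i\ge0}(1+\eps)^{-2i}=\theta n\,\frac{(1+\eps)^2}{2+\eps}\le\theta n\left(\frac12+\eps\right).
\]
The indices $j>2b$ contribute at most
\[
\theta n\,(1+\eps)^{-2b}\ln6\sum_{i\ge0}4^{-i}\le\theta n\cdot\frac{\eps^2}{25}\cdot\frac43\ln6\le\theta n\eps .
\]
Adding the three contributions gives \eqref{eq:det}. Finally,
\[
\tau=\theta(1-\eps)^2(1+\eps)^{2b}\,\frac n\kappa\ \ge\ (1-3\eps)\,\theta\,(1+\eps)^{2b}\frac{n}{2\pi\ee},
\]
and the bounds on $\gamma$ follow.
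\end{proof}

\begin{remark}
The function $\theta\ee^{-\theta}$ is largest at $\theta=1$. The packing density of $I_1$ is at least $2^{-(c_0+O(\eps))n}$, with an absolute implied constant and $c_0=1+\frac12\log_2\ee<1.722$. The Minkowski--Hlawka exponent is $1$.
\end{remark}

\section{Connections to Decoding}\label{S6}

The case distinction in the proof of Theorem \ref{thm:bound} suggests a decoder that recovers the residues of the rows one prime at a time. Let $t=v+w$ be received, with $v\in I_\theta$. Since $k_j=N$ for $j\le b$, every row $v_i$ lies in $\fa_b$.

Stage $j$, for $j=b+1,\ldots,h$, starts from the cosets $v_i+\fa_{j-1}$ and consists of three steps.
\begin{enumerate}
\item For each $i$, find a point $z_i\in v_i+\fa_{j-1}$ closest to $t_i$, and put $\rho_i=\|t_i-z_i\|$.
\item For each $u=0,\ldots,N$, erase the $u$ positions with the largest $\rho_i$ in the word $(z_i\bmod\fp_j)_i$. Apply an errors-and-erasures decoder for $G(\fp_j,k_j)$.
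\item For each codeword $c$ so obtained, let $T_c$ be the set of all $f\in R$ with $f_i\in v_i+\fa_{j-1}$ and $f_i\bmod\fp_j=c_i$ for every $i$. Keep a codeword $c$ for which $T_c$ is nearest to $t$.
\end{enumerate}
By the Chinese Remainder Theorem, $T_c$ is a product of $N$ cosets of $\fa_j$. These cosets are passed to the next stage. After Stage $h$, the decoder outputs the point of each coset that is closest to the corresponding row of $t$. All closest vector computations take place in dimension $\ell$. By Theorem \ref{thm:MV}, the running time is polynomial in $n$ and the length of $t$.

\begin{thm}\label{thm:bdd}
If $v\in I_\theta$, $t\in\Q^n$, and $\|t-v\|<\sqrt\tau/2$, then the decoder outputs $v$. For $\theta=1$, this radius is at least
\[
\frac12\sqrt{\frac{(1-7\eps)\,n}{2\pi\ee^2}}\ (\det I_1)^{1/n}.
\]
\end{thm}
\begin{proof}
We assume that Stage $j$ starts from the correct cosets and write $m=m_{j-1}$. Let $c^*=(v_i\bmod\fp_j)_i$ and $\alpha_i=\max\{0,\,1-2\rho_i/\sqrt m\}$. Let $\vartheta\in[0,1]$ be random with $\Pr[\vartheta<\alpha]=2\alpha-\alpha^2$, and erase position $i$ when $\alpha_i\le\vartheta$. This happens with probability $(1-\alpha_i)^2$. Every erasure pattern that arises in this way is tried in Step 2). We charge $1$ for an erasure and $2$ for an error.

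\textbf{Case 1:} $z_i=v_i$. Then $\|w_i\|=\rho_i\ge(1-\alpha_i)\sqrt m/2$. The expected charge at $i$ is $(1-\alpha_i)^2\le4\|w_i\|^2/m$.

\textbf{Case 2:} $z_i\ne v_i$. Then $\|z_i-v_i\|\ge\sqrt m$, so
\[
\|w_i\|\ge\max\{\rho_i,\ \sqrt m-\rho_i\}\ge(1+\alpha_i)\sqrt m/2 .
\]
The expected charge at $i$ is at most $(1-\alpha_i)^2+2(2\alpha_i-\alpha_i^2)\le(1+\alpha_i)^2\le4\|w_i\|^2/m$.

By \eqref{eq:balance}, the expected total charge is at most $4\|w\|^2/m<\tau/m\le d_j$. Hence, some trial has total charge less than $d_j$ and returns $c^*$.

If $c\ne c^*$ is another codeword, then each $f\in T_c$ differs from $v$ in at least $d_j$ rows, each time by a nonzero element of $\fa_{j-1}$. Thus, $\|f-v\|\ge\sqrt\tau$ and $\|f-t\|>\sqrt\tau/2$. Since $v\in T_{c^*}$, Step 3) keeps $c^*$.

By induction, the cosets $v_i+\fa_h$ are correct. The final step succeeds because $\|w_i\|<\sqrt\tau/2\le\sqrt{m_h}/2$. The estimate of the radius follows from Theorem \ref{thm:design}.
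\end{proof}

We turn to noise with independent $\mathcal N(0,s^2)$ entries. Poltyrev showed in \cite{Pol94} that the threshold for reliable decoding of the best lattices is $s^2=(\det\Lambda)^{2/n}/(2\pi\ee)$. To approach it, we take $\theta$ small, so that the levels above $b$ cost little volume. The decoder is also simpler. It truncates $t$ to $n$ fractional bits and uses only the trial $u=0$ in each stage.

\begin{thm}\label{thm:awgn}
Let $\theta=\eps$ and
\[
s^2\le(1-8\eps)\,\frac{(\det I_\eps)^{2/n}}{2\pi\ee}.
\]
For every $v\in I_\eps$, the simplified decoder recovers $v$ from $v+w$, where $w$ has independent $\mathcal N(0,s^2)$ entries, except with probability at most $\ee^{-\eps^3n/600}$.
\end{thm}
\begin{proof}
By \eqref{eq:det}, $(\det I_\eps)^{2/n}\le(1+\eps)^{2b}\ee^{2\eps}$. The definition of $\sigma$ then gives
\[
\sigma^2\ge(1-7\eps)\,\frac{(\det I_\eps)^{2/n}}{2\pi\ee}.
\]
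With $\delta=4\sqrt\ell\,2^{-n}$, it follows that $s/(1-\delta)\le\sigma$ for large $n$.

For $b\le j\le h$, we say that row $i$ \emph{fails at level} $j$ if $w_i\notin(1-\delta)V(\fa_j)$. The cell $V(\fa_j)$ is convex and contains the open ball of radius $1/2$, while truncation moves a row by less than $\delta/2$. Hence, if row $i$ does not fail, then $v_i$ is the unique point of $v_i+\fa_j$ closest to the truncated row.

At a given level the rows fail independently. By convexity, each does so with probability at most $p_j=\Pr[g\notin V(\fa_j)]$, where $g$ is as in Lemma \ref{lem:flag}. We put $\lambda=m_j/\sigma^2\ge\ell$ and bound $p_j$ in two cases.

\textbf{Case 1:} $\lambda<16\ell$. Since $\fa_j\subseteq\fa_b$, we have $V(\fa_b)\subseteq V(\fa_j)$. Lemma \ref{lem:flag} gives $p_j\le\ee^{-\eps^2\ell/8}\le\ee^{-\eps^2\lambda/128}$.

\textbf{Case 2:} $\lambda\ge16\ell$. The event $g\notin V(\fa_j)$ forces $\|g\|^2\ge m_j/4$. The mean of $\exp(\|g\|^2/(4\sigma^2))$ is $2^{\ell/2}$, so $p_j\le2^{\ell/2}\ee^{-\lambda/16}\le\ee^{-\lambda/32}$.

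In both cases, $p_j\le\ee^{-\eps^2\lambda/128}$. By \eqref{eq:ell}, $\eps^2\lambda/256\ge\ln n$, and therefore $Np_j\le\ee^{-\eps^2\lambda/256}$.

We put $d_{h+1}=1$. The decoder succeeds if, for every $j$ with $b\le j\le h$, fewer than $d_{j+1}/2$ rows fail at level $j$. By \eqref{eq:balance} and $\tau=\eps Nm_b\ge\eps n\sigma^2$, this condition is violated at level $j$ with probability at most
\[
(Np_j)^{\lceil d_{j+1}/2\rceil}\le\exp\left(-\frac{\eps^2d_{j+1}m_j}{512\,\sigma^2}\right)\le\exp\left(-\frac{\eps^3n}{512}\right).
\]
A union bound over the $O(\log n)$ levels completes the proof.
\end{proof}

By Theorem \ref{thm:design}, the ideals $I_\eps$ are also asymptotically good. Replacing $\eps$ by a smaller rational number in Theorems \ref{thm:design}, \ref{thm:bdd}, and \ref{thm:awgn} gives the statements in Section \ref{sec:intro}.

\section{Concluding Remarks}\label{S7}

The improved spectral bound extends to ideals of $\Z[x]/\langle x^n+1\rangle$, with prime ideals of a subring of logarithmic degree serving as eigencodes. One level certifies a Hermite invariant of order $n/\log n$. Logarithmically many levels certify order $n$. The resulting ideals are explicit and efficiently decodable, and they can be tuned to approach the Poltyrev limit.

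The construction has three limitations. First, the guaranteed Hermite invariant is smaller than the Minkowski--Hlawka value by a factor $\ee$, and we do not know how to close this gap in polynomial time. Second, the degree of the polynomial running time grows quickly as $\eps$ decreases, so the results are of asymptotic interest only. Third, the argument relies on a cyclotomic subring of degree about $\log n$. It does not cover prime conductors, where Craig's bound remains the best explicit one that we know.

Two further questions seem natural. The dual of $I_\theta$ contains copies of the dual of $\fa_b$ and hence has short vectors. It would be interesting to construct cyclotomic ideals that are good together with their duals. Moreover, our primes grow with $n$, so the method does not decide whether cyclic codes over a fixed finite field are asymptotically good.

\end{document}
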